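\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\Hy}{\mathbb H^{n+1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Volume preserving Gauss curvature flow of general sets]{Volume preserving Gauss curvature flow of nonsmooth, unbounded and nonconvex sets in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei, Yang and Zhou proved that the volume preserving flow by a power $\alpha>0$ of the Gauss curvature takes every smooth closed hypersurface with positive principal curvatures in $\Hy$, $n\ge2$, to a geodesic sphere. We relax each hypothesis on the initial data, for all $\alpha>0$. Every convex body has a unique flow, which is smooth and strictly convex at all positive times. Such smoothing fails in the Euclidean space. Every convex polyhedron of finite volume, with ideal vertices allowed, has a flow which is immediately compact and smooth. Every compact set of positive volume has a weak flow by the convexified Gauss curvature which becomes convex in finite time. In all three cases the flow converges smoothly and exponentially to a geodesic ball.
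\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix $n\ge2$ and $\alpha>0$. We study hypersurfaces $M_t=\partial\Omega_t$ in $\Hy$, with outer unit normal $\nu$ and Gauss curvature $K$, which move by
\begin{equation}\label{flow}
\partial_tX=(\phi(t)-K^\alpha)\nu .
\end{equation}
The volume $|\Omega_t|$ is constant when
\begin{equation}\label{phi}
\phi(t)=\frac1{|M_t|}\int_{M_t}K^\alpha\,d\mu .
\end{equation}

\begin{defn}
(i) A \emph{convex body} is a compact convex set with nonempty interior. It is \emph{regular} if its boundary is smooth and has positive principal curvatures.

(ii) A \emph{polyhedron of finite volume} is the convex hull of finitely many points of $\Hy\cup\partial_\infty\Hy$, assumed to have nonempty interior.

(iii) A \emph{smooth solution} is a smooth family of regular convex bodies satisfying \eqref{flow} and \eqref{phi}. It \emph{becomes round} if $M_t$ converges smoothly and exponentially to a geodesic sphere as $t\to\infty$.
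\end{defn}

Our starting point is the main theorem of Wei, Yang and Zhou \cite{WYZ}.

\begin{thmA}
Every regular convex body is the initial value of a unique smooth solution on $[0,\infty)$, and this solution becomes round.
\end{thmA}

We first remove smoothness and strict convexity. Write $d_H$ for the Hausdorff distance.

\begin{thm}\label{T1}
For every convex body $\Omega_0\subset\Hy$ there is exactly one smooth solution $\Omega_t$, $0<t<\infty$, with $d_H(\Omega_t,\Omega_0)\to0$ as $t\to0$. It becomes round, and it is also the only weak solution starting from $\Omega_0$ in the sense of Definition \ref{weak}. The map $\Omega_0\mapsto\Omega_t$ is locally Lipschitz for $d_H$, uniformly for bounded $t$.
\end{thm}

Thus corners, edges and flat sides all disappear at once. This is an effect of the negative curvature. In $\mathbb R^{n+1}$, flat sides persist for a while under the contracting flow if $\alpha>1/n$ \cite{Ham,And}. They then persist under \eqref{flow} too, since the solution lies between the parallel bodies, at distance $\int_0^t\phi$, of the contracting solution and of $\Omega_0$.

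A second difference from the Euclidean space is that a convex set of finite positive volume can be unbounded.

\begin{thm}\label{T2}
Let $\Omega_0\subset\Hy$ be a polyhedron of finite volume. Then there is a smooth solution $\Omega_t$, $0<t<\infty$, with $|\Omega_t|=|\Omega_0|$ and $|\Omega_t\triangle\Omega_0|\to0$ as $t\to0$. It becomes round. If $n\ge3$ or $\alpha>1/2$, the same holds for every closed convex set with nonempty interior contained in such a polyhedron.
\end{thm}

Finally we drop convexity. Equation \eqref{flow} is then no longer parabolic and has to be extended. Any extension by a local speed leaves two disjoint equal balls at rest. We therefore use the convexified Gauss curvature of Ishii and Mikami \cite{IM}, under which a set is worn down only where it meets the boundary of its convex hull $\wh\Omega_t$:
\begin{equation}\label{cflow}
\partial_tX=\big(\phi(t)-\mathbf 1_{\partial\wh\Omega_t}K^\alpha\big)\nu,\qquad|\Omega_t|=|\Omega_0| .
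\end{equation}
For convex sets this is the original flow. Weak solutions of \eqref{cflow} are defined in \S\ref{s-weak}. Those which obey the Alexandrov reflection principle are called \emph{admissible}.

\begin{thm}\label{T3}
Every compact set $\Omega_0\subset\Hy$ of positive volume is the initial value of an admissible weak solution on $[0,\infty)$. There is a time $T$, depending only on $n$, $|\Omega_0|$ and $\operatorname{diam}\Omega_0$, such that every such solution is a smooth solution for $t>T$ and becomes round.
\end{thm}

Here $\Omega_0$ may have any topology, infinitely many components, or empty interior. We do not prove uniqueness in Theorems \ref{T2} and \ref{T3}, and we do not decide whether Theorem \ref{T2} holds for all convex sets of finite volume.

Volume preserving curvature flows of hypersurfaces go back to Huisken \cite{Hui}. In $\Hy$, convergence has been obtained for smooth data which are horospherically convex \cite{CM,WX,AW}, or have positive or nonnegative sectional curvature \cite{ACW,LWZZ}. Theorem A was extended to nonhomogeneous functions of $K$ in \cite{WYZ2}, again for regular convex bodies. The closest work on nonsmooth data that we know is that of Zhang \cite{Zh}. There, constrained flows by quotients of shifted curvatures are started from arbitrary horospherically convex bodies, as Hausdorff limits of smooth flows, and are shown to converge to balls. For volume preserving flows by mean curvature in the Euclidean space, Bellettini, Caselles, Chambolle and Novaga \cite{BCCN} proved Hausdorff stability for convex sets, and Kim and Kwon \cite{KK} treated star-shaped sets with a reflection property.

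All our estimates are expressed through $\Phi(t)=\int_0^t\phi$, because $\phi$ itself need not be bounded. We refine the convexity estimate of \cite{WYZ} to $\kappa_i\ge c\,\Phi(t)$, with no dependence on the initial curvature. Tso's method \cite{Tso} then shows that $\max K^\alpha$ is integrable in time. For uniqueness we construct supersolutions of the linearized equation. They show that a change in $\Phi$ forces a comparable change in volume, so the constraint determines $\Phi$. For Theorem \ref{T2} we show that a cusp retracts faster than the forcing can thicken it. For Theorem \ref{T3}, reflection provides a ball which stays inside the convex hull for a long time, and from this ball the solution fills the hull. In each case Theorem A gives the convergence once the solution is regular.

Section \ref{s-pre} contains preliminaries and the definition of weak solutions. The curvature and stability estimates are proved in \S\ref{s-est} and \S\ref{s-stab}, and cusps are treated in \S\ref{s-cusp}. We construct weak solutions in \S\ref{s-exist} and show in \S\ref{s-conv} that they become convex. The three theorems are deduced in \S\ref{s-final}.

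\section{Preliminaries}\label{s-pre}

\subsection{Hyperbolic space and the Klein model}
We write $B_r(x)$ for closed geodesic balls, $\wh A$ for the convex hull of $A$, and $N_r(A)=\{x:d(x,A)\le r\}$. For $0<r_0\le1\le R_0$, let $\cK=\cK(o,r_0,R_0)$ be the class of convex bodies $Q$ with $B_{r_0}(o)\subset Q\subset B_{R_0}(o)$.

In the Klein model, convexity and regularity have their Euclidean meaning. On compact sets, the hyperbolic and Euclidean metrics are comparable, and so are the two second fundamental forms of a convex hypersurface \cite[\S3]{WYZ}. For $0<\theta<1$, the homothety $x\mapsto\theta x$ does not increase hyperbolic distances.

\begin{lem}\label{geo}
\begin{enumerate}
\item[(i)] If $Q$ is closed and convex, then $N_r(Q)$ is convex, and $B_{a+r}(x)\subset N_r(Q)$ implies $B_a(x)\subset Q$.
\item[(ii)] If $Q\subset B_R(o)$ is a convex body and $\delta\le1$, then $|N_\delta(\partial Q)|\le C(n,R)\delta$.
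\item[(iii)] If $A\neq\emptyset$ is compact, then $|N_r(A)|\ge|A|+\frac12|B_r|$, and $|N_r(A)|/|B_r|$ is nonincreasing. Hence $|N_r(A)|$ is continuous and strictly increasing in $r\ge0$.
\item[(iv)] Let $Q\in\cK$ be regular, and let $M(r)$ be the set of points of $\partial Q$ which lie in a ball of radius $r$ contained in $Q$. Then $|M(r)|\ge(1-Cr)|\partial Q|$, with $C=C(n,r_0,R_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $d(\cdot,Q)$ is convex. If $y\in B_a(x)\setminus Q$, moving $y$ a distance $r$ directly away from $Q$ gives a point of $B_{a+r}(x)\setminus N_r(Q)$. Part (ii) follows from its Euclidean version.

(iii) For the first claim, center a ball at a point of $A$ on a supporting hyperplane. The second is Gromov's comparison. For finite $A$, integrate in polar coordinates over each Voronoi cell, and use that $|B_{\min(r,l)}|/|B_r|$ is nonincreasing in $r$ for each $l$. The general case follows by approximation.

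(iv) (Compare \cite{SW}.) Let $r$ be small. In the Klein model centered at $o$, choose $\theta=1-C_0r$ so that $d(\theta Q,\partial Q)\ge r$. Every outer normal ray of $\theta Q$ contains a point $\exp_x(-r\nu)$ with $x\in M(r)$. On $M(r)$, the map $x\mapsto\exp_x(-r\nu)$ has singular values $\cosh r-\kappa_i\sinh r\in[0,\cosh r]$. The nearest point projection onto $\theta Q$ is $1$-Lipschitz. Hence $\cosh^nr\,|M(r)|\ge|\partial(\theta Q)|\ge(1-Cr)|\partial Q|$.
\end{proof}

\subsection{Evolution equations}
Let regular convex bodies move by \eqref{flow}, with any smooth function $\phi$. Put
\[
F=K^\alpha,\qquad H=\sum\kappa_i,\qquad S=\sum\kappa_i^{-1},\qquad\cL=\alpha F\,b^{ij}\nabla_i\nabla_j,
\]
where $(b^{ij})$ is the inverse of the second fundamental form $(h_{ij})$. For a point $q$ let $\rho_q=d(q,\cdot)$, $\xi_q=\cosh\rho_q$ and $u_q=\langle D\xi_q,\nu\rangle$. We omit the index when $q=o$. For $q\in\Omega_t$, the function $u_q$ is the hyperbolic sine of the distance from $q$ to the tangent hyperplane. In a principal frame,
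\begin{align}
(\partial_t-\cL)F&=\alpha F(F-\phi)(H-S),\label{eF}\\
(\partial_t-\cL)u_q&=(\phi-(n\alpha+1)F)\xi_q+\alpha FHu_q,\label{eu}\\
(\partial_t-\cL)\xi_q&=(\phi+(n\alpha-1)F)u_q-\alpha FS\xi_q,\label{exi}\\
(\partial_t-\cL)h^1_1&=\frac{(\nabla_1F)^2}F-\alpha F\sum_{k,l}\frac{(\nabla_1h_{kl})^2}{\kappa_k\kappa_l}\notag\\
&\quad+\alpha F\big(\kappa_1(H+S)-n-n\kappa_1^2\big)+(\phi-F)(1-\kappa_1^2).\label{eh}
\end{align}
The first two equations are in \cite[\S2.2]{WYZ}. The third follows from $\nabla_i\nabla_j\xi_q=\xi_qg_{ij}-u_qh_{ij}$. The fourth follows from $\partial_th^1_1=\nabla_1\nabla_1F+(\phi-F)(1-\kappa_1^2)$ and Simons' identity $\nabla_1\nabla_1h_{kk}=\nabla_k\nabla_kh_{11}+(\kappa_k-\kappa_1)(\kappa_1\kappa_k-1)$.

\subsection{Quermassintegrals}
Let $W_k(Q)$ be the invariant measure of the set of totally geodesic $k$-planes which meet $Q$, normalized as in \cite{ACW}. It is monotone, and subadditive with respect to coverings. For a segment, $W_n$ is proportional to the length. For regular bodies moving by \eqref{flow} one has (see \cite{WX,ACW})
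\begin{equation}\label{quer}
\frac d{dt}W_n(\Omega_t)=\int_{M_t}K(\phi-K^\alpha)\,d\mu,\qquad\int_{M_t}K\,d\mu=|\mathbb S^n|+nW_{n-1}(\Omega_t).
\end{equation}

\subsection{Weak solutions}\label{s-weak}
As in \cite{KK}, we work with the primitive of the multiplier. Let $\Phi$ be continuous and nondecreasing on $[0,\infty)$, with $\Phi(0)=0$. Consider a continuous family of regular convex bodies $D_t$, $a\le t\le b$, with signed distance $d(x,t)$, negative inside. Suppose that $d+\Phi$ is smooth near $\{d=0\}$. We call the family an \emph{inner barrier} if $\partial_t(d+\Phi)>K^\alpha$ on $\partial D_t$, and an \emph{outer barrier} if $\partial_t(d+\Phi)<K^\alpha$ there. For smooth $\Phi$, this means that its speed is less than, respectively greater than, $\Phi'-K^\alpha$.

Given a closed half-space $\Pi$, let $x^*$ be the mirror image of $x$ in $\partial\Pi$. A set $A$ \emph{reflects from} $\Pi$ if $x^*\in A$ for all $x\in A\cap\Pi$.

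\begin{defn}\label{weak}
A \emph{weak solution} of \eqref{cflow} consists of such a function $\Phi$ and compact sets $\Omega_t$, $t\ge0$, with the following properties.
\begin{enumerate}
\item[(W1)] $|\Omega_t|=|\Omega_0|>0$.
\item[(W2)] Let $s\le t$ and $r=\Phi(t)-\Phi(s)$. Then $\Omega_t\subset N_r(\Omega_s)$. If $x\in\Omega_s$ and $B_r(x)\subset\inte\wh\Omega_t$, then $B_r(x)\subset\Omega_t$.
\item[(W3)] For an inner barrier, $D_a\subset\inte\Omega_a$ implies $D_b\subset\Omega_b$. For an outer barrier, $\Omega_a\subset\inte D_a$ implies $\Omega_b\subset D_b$.
\end{enumerate}
It is \emph{admissible} if, for all $s\le t$, the set $\Omega_t$ reflects from every closed half-space disjoint from $\Omega_s$.
\end{defn}

Condition (W2) says that the speed is at most $\phi$, with equality inside the convex hull. Condition (W3) prescribes the speed $\phi-K^\alpha$ on the boundary of the hull. By (W1) and (W2), $|\Omega_t\triangle\Omega_s|\to0$ as $t\downarrow s$. A smooth solution on $[0,\infty)$ is a weak solution, as one sees by comparing speeds at a first point of contact with a barrier.

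Put $\gamma=1/((n+1)(n\alpha+1))$. Fix $c_0>0$ such that $8c_0\delta^{n\alpha}\coth^{n\alpha}(\delta/2)\le1$ for $0<\delta\le1$.

\begin{lem}\label{balls}
Consider a weak solution. Let $s\le t$ and $r=\Phi(t)-\Phi(s)$.
\begin{enumerate}
\item[(i)] If $\Omega_s\subset B_R(x)$, then $R+r>t-s$ and $\Omega_t\subset B_{R+r-(t-s)}(x)$.
\item[(ii)] If $B_\delta(x)\subset\Omega_s$, $\delta\le1$ and $t-s\le c_0\delta^{n\alpha+1}$, then $B_{\delta/2+r}(x)\subset\Omega_t$.
\item[(iii)] There are $c_1,c_2,\tau_0>0$, depending only on $n,\alpha,r_0,R_0$, such that if $\Omega_0\in\cK$, then for $t\le\tau_0$
\begin{equation}\label{Phi}
c_1t^{n+1}\le\Phi(t)\le c_2t^\gamma .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Balls of radius $R+\eps+r-(t-s)$ form an outer barrier, and by (W1) this radius stays bounded away from zero. Balls of radius $\frac34\delta+r-2(t-s)\coth^{n\alpha}(\delta/2)$ form an inner barrier. This proves (i) and (ii).

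For (iii), write $t=c_0\delta^{n\alpha+1}$ and $A=\{x:B_\delta(x)\subset\Omega_0\}$. By (ii), $N_{\Phi(t)}(A)\subset\Omega_t$. Lemma \ref{geo} gives $|\Omega_0|\ge|\Omega_0|-C\delta+c\Phi(t)^{n+1}$, which is the upper bound. For the lower bound we may assume $\Phi(t)<t/2$. Let $x\in\Omega_0$ be farthest from $o$. By (i), $\Omega_t$ misses $\Omega_0\cap B_{t/2}(x)$, which has volume at least $ct^{n+1}$. Thus $ct^{n+1}\le|\Omega_0\setminus\Omega_t|=|\Omega_t\setminus\Omega_0|\le C\Phi(t)$.
\end{proof}

\section{A priori estimates}\label{s-est}
In this section and the next, $\phi\ge0$ is a \emph{prescribed} smooth function on $[0,\tau]$, and $\Phi(t)=\int_0^t\phi$. We assume $\tau\le\min\{\frac12,c_0r_0^{n\alpha+1}\}$ and $\Phi(\tau)\le1$. Let $\Omega_t$ be the solution of \eqref{flow} starting from a regular body $\Omega_0\in\cK$. As long as it exists and is regular, comparison with spheres gives
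\begin{equation}\label{C0}
B_{r_0/2}(o)\subset\Omega_t\subset B_{R_0+1}(o).
\end{equation}
The constants $c,C>0$ depend only on $n,\alpha,r_0,R_0$. Let $\kappa_0$ be the minimum of $1$ and of all principal curvatures of $M_0$.

\subsection{Creation of strict convexity}
The auxiliary function below is an intrinsic form of the one in \cite[\S4.2]{WYZ}, with a new term depending on $\Phi$.

\begin{prop}\label{lower}
We have $\kappa_i\ge c(\kappa_0+\Phi(t))$.
\end{prop}

\begin{proof}
Let $\lambda=1/\min_i\kappa_i$ and
\[
\Theta=\log\lambda+\frac{n\alpha+2}\alpha\,\xi+\log(\kappa_0+\Phi).
\]
Then $\Theta\le C$ at $t=0$. Suppose that the maximum of $\Theta$ over a time interval $[0,t']$ is attained at a positive time. As usual, we may compute there with the component $b^1_1=\lambda$ in a principal frame. We have $\nabla_kb^1_1=-\lambda^2\nabla_kh_{11}$ and
\[
(\partial_t-\cL)b^1_1=-\lambda^2(\partial_t-\cL)h^1_1-2\alpha F\lambda^2\sum_{k,l}\frac{(\nabla_1h_{kl})^2}{\kappa_k\kappa_l}.
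\]
By \eqref{eh},
\begin{align*}
(\partial_t-\cL)\log b^1_1&\le-\alpha F\lambda\sum_{k,l}\frac{(\nabla_1h_{kl})^2}{\kappa_k\kappa_l}+\alpha F\lambda^2\sum_k\frac{(\nabla_kh_{11})^2}{\kappa_k}\\
&\quad-\alpha F(H+S)+n\alpha F(\lambda+\lambda^{-1})+(F-\phi)(\lambda-\lambda^{-1})\\
&\le(n\alpha+1)F\lambda-\phi(\lambda-\lambda^{-1}).
\end{align*}
Here the terms with $l=1$ cancel the second sum, and we used $H\ge n/\lambda$. By \eqref{exi}, $(\partial_t-\cL)\xi\le C(\phi+F)-\alpha F\lambda$. At the maximum we therefore get
\[
0\le F(C-\lambda)+\phi\Big(C+\frac1\lambda+\frac1{\kappa_0+\Phi}-\lambda\Big).
\]
Since $F>0$ and $\phi\ge0$, this forces $\lambda\le C+1/(\kappa_0+\Phi)$. Hence $\Theta\le C$.
\end{proof}

\subsection{Upper bound of the Gauss curvature}
Put $J(t)=\int_0^t(\phi+\max_{M_s}F)\,ds$.

\begin{prop}\label{upper}
The solution exists on $[0,\tau]$. Its principal curvatures lie between positive constants which depend on $\Omega_0$ but not on $\phi$. If in addition \eqref{Phi} holds on $[0,\tau]$, then
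\begin{equation}\label{Jest}
\max_{M_t}F\le Ct^{-C},\qquad J(t)\le Ct^c .
\end{equation}
\end{prop}

\begin{proof}
Let $2a=\sinh(r_0/2)$, so that $u\ge2a$. Following Tso \cite{Tso}, let $Y(t)=\max_{M_t}F/(u-a)$. At the point farthest from $o$ we have $F\ge1$, so $Y\ge c$. By \eqref{eF} and \eqref{eu}, for almost every $t$,
\[
(\log Y)'\le-\alpha aHY+(n\alpha+1)\xi Y+\alpha\phi S
\]
at a maximum point. Now use $H\ge nF^{1/(n\alpha)}$, Proposition \ref{lower} and Young's inequality. With $p=1+1/(n\alpha)$ we obtain
\[
(\log Y)'\le-cY^p+C_1+C_1\frac\phi{\kappa_0+\Phi}.
\]
Thus $Z=Ye^{-C_1t}(\kappa_0+\Phi)^{-C_1}$ satisfies
\begin{equation}\label{Z}
(\log Z)'\le-cY^p,\qquad\Phi^{C_1}Z\le Y\le CZ .
\end{equation}
In particular $Y\le CZ(0)$. Together with Proposition \ref{lower}, this gives two-sided curvature bounds independent of $\phi$. In the Klein model the support function then solves a concave, uniformly parabolic equation \cite[\S5]{WYZ}. The Evans--Krylov and Schauder estimates give existence on $[0,\tau]$.

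Assume \eqref{Phi}. Then \eqref{Z} gives $(Z^{-p})'\ge c\Phi^{pC_1}\ge ct^C$, so $Z\le Ct^{-C}$. This proves the first bound in \eqref{Jest}. Since $Z\ge c$, integrating \eqref{Z} gives $\int_{t/2}^tY^p\le C\log(2/t)$. By H\"older's inequality,
\[
\int_{t/2}^tY\le Ct^{1-1/p}\log^{1/p}(2/t).
\]
Summing over dyadic intervals gives the second bound.
\end{proof}

\section{Stability}\label{s-stab}

\begin{prop}\label{stab}
There is $\tau\in(0,\tau_0]$, depending only on $n,\alpha,r_0,R_0$, with the following property. Let $\Omega^0_t,\Omega^1_t$ be two solutions as in \S\ref{s-est}, whose functions $\Phi_0,\Phi_1$ satisfy \eqref{Phi} on $[0,\tau]$. Put $\delta=d_H(\Omega^0_0,\Omega^1_0)$, $\psi=\Phi_1-\Phi_0$ and $m=\max_{[0,\tau]}|\psi|$. Then
\begin{equation}\label{stab1}
\max_{[0,\tau]}d_H(\Omega^0_t,\Omega^1_t)\le C(\delta+m),\qquad m\le C\Big(\delta+\max_{[0,\tau]}\big||\Omega^1_t|-|\Omega^0_t|\big|\Big).
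\end{equation}
\end{prop}

\begin{proof}
For $\zeta\in[0,1]$, form the Minkowski combination $(1-\zeta)\Omega^0_0+\zeta\Omega^1_0$ in the Klein model centered at $o$. It is a regular body in $\cK$. Let $\Omega^\zeta_t$ be its evolution with $\Phi=\Phi_0+\zeta\psi$, which also satisfies \eqref{Phi}. These solutions depend smoothly on $\zeta$. The normal variation $w=\langle\partial_\zeta X,\nu\rangle$ satisfies $|w(\cdot,0)|\le C\delta$ and the linearized equation
\[
\cP w=\psi',\qquad\cP:=\partial_t-\cL-\alpha F(H-S).
\]
Therefore
\begin{equation}\label{Pw}
|\cP(w-\psi)|\le m\,\alpha F(H+S).
\end{equation}
For $q\in\Omega^\zeta_t$, equations \eqref{eu} and \eqref{exi} give
\begin{equation}\label{P3}
\cP1=\alpha F(S-H),\qquad\cP\xi\le CJ',\qquad\cP u_q\ge\alpha FSu_q-CJ'.
\end{equation}

Fix $\zeta$ and $t$. Suppose that $0<a\le1$ and $B_a(q)\subset\Omega^\zeta_s$ for all $s\le t$. Put $\xi_+=\cosh(R_0+1)$ and
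\[
v=1-\frac\xi{\xi_+}+2\Big(\frac{u_q}{\sinh a}-1\Big).
\]
On $[0,t]$ we have $u_q\ge\sinh a$. So $v\ge0$, and by \eqref{P3},
\[
\cP v\ge\alpha F(H-S)+2\alpha FS-CJ'/a=\alpha F(H+S)-CJ'/a .
\]
Since $u\ge c$, the function $U=e^{C_2J}u$ satisfies $\cP U\ge0$ and $\cP(JU)\ge cJ'$ when $C_2$ is large. By \eqref{Pw}, for large $C_3$ the two functions
\[
mv+C_3(\delta+mJ/a)U\pm(w-\psi)
\]
are supersolutions for $\cP$ and are nonnegative at time $0$. Since $J\le C$ by \eqref{Jest}, the maximum principle gives
\begin{equation}\label{wpsi}
|w-\psi|\le m(v+CJ/a)+C\delta\quad\text{on }M^\zeta_t .
\end{equation}

First take $q=o$ and $a=r_0/2$. This gives $|w-\psi|\le C(m+\delta)$ everywhere, and the first inequality in \eqref{stab1} follows by integrating in $\zeta$.

Next let $r>\Phi(\tau)$ be small, and let $x\in M^\zeta_t$ lie in a ball $B_r(q)\subset\Omega^\zeta_t$. For $s\le t$ we have $\Omega^\zeta_t\subset N_{\Phi(t)}(\Omega^\zeta_s)$. By Lemma \ref{geo}(i), we may take this $q$ and $a=r-\Phi(t)$. As $u_q(x)=\sinh r$ and $\xi\ge1$, \eqref{wpsi} yields
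\[
|w(x,t)-\psi(t)|\le m\big(1-\xi_+^{-1}+\eta\big)+C\delta .
\]
Here $\eta\to0$ as $\tau\to0$ with $r$ fixed, uniformly in the solutions, by \eqref{Phi} and \eqref{Jest}. By Lemma \ref{geo}(iv), the remaining points make up a fraction at most $Cr$ of the area. Choosing first $r$ and then $\tau$ small, we find that the mean of $|w-\psi|$ over $M^\zeta_t$ is at most $(1-\frac12\xi_+^{-1})m+C\delta$. Finally,
\[
|\Omega^1_t|-|\Omega^0_t|=\int_0^1\int_{M^\zeta_t}w\,d\mu\,d\zeta,\qquad|M^\zeta_t|\ge c .
\]
Hence $|\psi(t)|\le(1-\frac12\xi_+^{-1})m+C\delta+C\big||\Omega^1_t|-|\Omega^0_t|\big|$. Taking the maximum over $t$ completes the proof.
\end{proof}

\section{Retraction of the cusps}\label{s-cusp}
Let $\Omega_0$ be an unbounded set as in Theorem \ref{T2}, contained in a polyhedron $P$ of finite volume. If $n=2$ and $\alpha\le1/2$, then $\Omega_0=P$. Fix $o\in\inte\Omega_0$. Choose regular bodies $\Omega^j_0\subset\Omega_0$ which eventually contain each compact subset of $\inte\Omega_0$. Let $\Omega^j_t$ be the smooth solutions given by Theorem A. In this section, constants may depend on $\Omega_0$, $P$ and $o$, but not on $j$.

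\begin{prop}\label{cusp}
There are $\sigma,t_*,C>0$ such that $\Omega^j_t\subset B_{Ct^{-\sigma}}(o)$ for $0<t\le t_*$ and all large $j$.
\end{prop}

\begin{proof}
We suppress the index $j$. By Lemma \ref{balls}(ii), on a fixed interval $[0,t_0]$ the bodies $\Omega_t$ contain a fixed ball about $o$, and $\Phi\le C$. Let $\Gamma$ be the union of the rays from $o$ to the ideal vertices of $P$. If such a vertex is placed at infinity in the upper half-space model, then $P$ lies in a vertical cylinder over a bounded set. Hence $d(\cdot,\Gamma)\le Ce^{-\rho}$ on $P$, and by (W2)
\begin{equation}\label{thin}
d(\cdot,\Gamma)\le Ce^{-\rho}+\Phi(t)\quad\text{on }\Omega_t .
\end{equation}
Let $L(t)=\max_{\Omega_t}\rho$. Then $\Omega_t$ contains a segment of length $L$ and is covered by at most $CL$ unit balls. So
\begin{equation}\label{WL}
cL\le W_n(\Omega_t)\le CL,\qquad\int_{M_t}K\le CL .
\end{equation}

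Put $\beta=\min\{1,1/\alpha\}$. Choose $0<\sigma<\beta/2$ so small that
\begin{equation}\label{sigma}
n\alpha(\beta-\sigma)>1+\sigma\ \text{ if }\alpha>\tfrac1n,\qquad(1-\sigma)(1+(n-2)\alpha)>1\ \text{ if }n\ge3 .
\end{equation}
Let $t_1=t_1(j)>0$ be the first time at which $W_n(\Omega_t)=t^{-\sigma}$. By \eqref{WL}, it suffices to rule out that $t_1\to0$ along a subsequence. Suppose that this happens.

\emph{Step 1: the forcing is small.} For $t\le t_1$, \eqref{quer} and \eqref{WL} give
\begin{equation}\label{diss}
\int_{M_t}K\le Ct^{-\sigma},\qquad\int_{t/2}^t\int_{M_s}K^{1+\alpha}\le Ct^{-\sigma}.
\end{equation}
If $\alpha\le1$, Jensen's inequality gives $\phi\le Ct^{-\sigma}$. If $\alpha>1$, H\"older's inequality on $[t/2,t]$ gives
\[
\Phi(t)-\Phi(t/2)\le C\Big(\iint K^{1+\alpha}\Big)^{1-1/\alpha}\Big(\iint K\Big)^{1/\alpha}\le Ct^{1/\alpha-\sigma}.
\]
In both cases $\Phi(t)\le Ct^{\beta-\sigma}$ for $t\le t_1$. In particular
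\begin{equation}\label{epsb}
\eps:=\Phi(t_1)+t_1^2\le Ct_1^{\beta-\sigma}.
\end{equation}

Put $\ell=\log(1/\eps)\le2\log(1/t_1)$. Let $\Gamma_1$ be the ray next to a point of $\Omega_{t_1}$ farthest from $o$. For $t\in[t_1/2,t_1]$, let $U_t=\Omega_t\cap\{\rho\ge\ell\}\cap N_1(\Gamma_1)$. The rays are far apart in $\{\rho\ge\ell\}$, so \eqref{thin}, \eqref{WL} and (W2) give
\begin{equation}\label{Ut}
U_t\subset N_{C\eps}(\Gamma_1),\qquad ct_1^{-\sigma}\le\max_{U_t}(\rho-\ell)\le Ct_1^{-\sigma}.
\end{equation}

\emph{Step 2: curvature at the tip.} Let $x$ maximize $\rho$ on $U_t$. Use Klein coordinates $(y_0,y')$ centered at $x$, with the $y_0$-axis pointing away from $o$. Then $y_0\le0$ on $\Omega_t$, and $|y'|\le C\eps$ on $\Omega_t\cap\{|y|\le1/2\}$. Suppose that $y\in M_t$ has Euclidean unit normal $z$ with $z_0\ge1/2$. Then $y\cdot z\ge0$, so $|y_0|\le2|y'|$. This inequality holds along the whole segment $[0,y]\subset\Omega_t$, which forces $|y|\le C\eps$.

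Thus $M_t\cap B_{C\eps}(x)$ has total curvature at least $c$. By convexity its area is at most $C\eps^n$. H\"older's inequality gives $\int_{M_t}K^{1+\alpha}\ge c\eps^{-n\alpha}$, and then \eqref{diss} gives
\begin{equation}\label{I}
t_1^{1+\sigma}\le C\eps^{n\alpha}.
\end{equation}

\emph{Step 3: curvature along the cusp.} Let $r$ be the distance to the complete geodesic containing $\Gamma_1$, and put
\[
f=\sinh r+A\eps t_1^\sigma(\rho-\ell).
\]
By \eqref{Ut}, we can fix the constant $A$ so that $\max_{U_t}f$ is attained only where $\rho>\ell$. Also $0\le\max_{U_t}f\le C\eps$. A maximum point cannot have $r=0$. Indeed, for a direction $e$ not parallel to the axis, chosen tangent to $M_t$ if the point lies on $M_t$, the function $f$ would increase to first order along $e$ or $-e$. Off the axis we have $\frac12\le|Df|\le2$ on $U_t$. So a maximum point lies on $M_t$, and there
\[
Df=|Df|\nu,\qquad|Df|\,h_{ij}\ge D_iD_jf\ge D_iD_j\sinh r .
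\]
The Hessian of $\sinh r$ has the eigenvalue $\cosh^2r/\sinh r$ in the $n-1$ directions of rotation about the axis, and the eigenvalue $\sinh r$ in the other two. The directions of rotation are orthogonal to $Df$. Hence $K\ge2^{-n}\sinh^{2-n}r\ge c\eps^{2-n}$ at this point. It follows that $\frac d{dt}\max_{U_t}f\le2\phi-c\eps^{-(n-2)\alpha}$ almost everywhere. Integration over $[t_1/2,t_1]$ gives
\begin{equation}\label{II}
t_1\le C\eps^{1+(n-2)\alpha}.
\end{equation}

\emph{Step 4: conclusion.} In view of \eqref{sigma} and \eqref{epsb}, inequality \eqref{I} is impossible for small $t_1$ if $\alpha>1/n$. Likewise \eqref{II} is impossible if $\alpha\le1/n$ and $n\ge3$.

There remains the case $n=2$, $\alpha\le1/2$, $\Omega_0=P$. By \eqref{II}, it suffices to show that $\max_{[0,t_1]}\phi\to0$. Let $t\le t_1$. Then $\Omega_t\subset N_{\Phi(t)}(P\cap B_{L+1}(o))$, so Steiner's formula and the monotonicity of area give
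\[
|M_t|\le|\partial P|+C\Phi(t)L(t)\le|\partial P|+Ct_1^{1-2\sigma}.
\]
In particular $\int K=4\pi+|M_t|\le C$. Given $\eta>0$, choose a compact subset of the open faces of $P$ with area greater than $|\partial P|-\eta$. The bodies $\Omega_t$ converge locally to $P$, uniformly for $t\le t_1$. By convexity, the part of $M_t$ over the chosen set converges in $C^1$. Its Gauss image in the Klein model shrinks to finitely many points, so its total curvature tends to $0$. The rest of $M_t$ has area at most $\eta+o(1)$. H\"older's inequality gives $\phi\le C\eta^{1-\alpha}+o(1)$, and $\eta$ is arbitrary.
\end{proof}

\section{Long time existence of weak solutions}\label{s-exist}
Let $\Omega_0$ be compact, with volume $V>0$ and diameter $d_0$. Fix $o\in\Omega_0$. Let $\rho_\infty$ be the radius of a ball of volume $V$, and put $R=2d_0+\rho_\infty$. We shall alternately wear down the convex hull and restore the volume.

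For a regular body $D$, let $G_hD$ be its evolution after time $h$ under \eqref{flow} with $\phi=0$. By Proposition \ref{upper}, this is defined if $D$ contains a ball of radius $\delta\le1$ and $h\le\min\{\frac12,c_0\delta^{n\alpha+1}\}$. For a convex body $Q$ containing such a ball, put
\[
G_hQ=\bigcap\{G_hD:\ D\text{ regular},\ Q\subset\inte D\}.
\]
By comparison and smooth dependence on the data, the two definitions agree for regular bodies. The operator $G_h$ preserves inclusions, and $G_hQ\subset Q$.

\subsection{Alexandrov reflection}
The next lemma adapts arguments of Chow and Gulliver \cite{CG} and of \cite[\S4]{ACW}.

\begin{lem}\label{refl}
Let $A$ be compact.
\begin{enumerate}
\item[(i)] If $A$ reflects from $\Pi$, then so do $N_r(A)$, $\{x:B_r(x)\subset A\}$ and, when it is defined, $G_h\wh A$.
\item[(ii)] If $|A|=V$ and $A$ reflects from every closed half-space disjoint from $\Omega_0$, then $A\subset B_R(o)$.
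\end{enumerate}
\end{lem}

\begin{proof}
(i) The first two claims follow from $d(x,y)=d(x^*,y^*)\le d(x,y^*)$ for $x,y\in\Pi$. For the third, center the Klein model on $\partial\Pi$, so that the reflection is linear. The support function $s$ of $\wh A$ satisfies
\begin{equation}\label{supp}
s(z)\le s(z^*)\quad\text{for vectors $z$ pointing into }\Pi .
\end{equation}
Conversely, a convex body with this property reflects from $\Pi$. Indeed, if $x$ is a point of the body in $\Pi$ and $z$ points into $\Pi$, then $x^*\cdot z\le x\cdot z\le s(z)$ and $x^*\cdot z^*=x\cdot z\le s(z^*)$.

Let $\varphi_\eps$ be a radial, radially nonincreasing mollifier on $\mathbb R^{n+1}$. As in \cite[\S3.4]{Sch}, put
\[
s_\eps(z)=\int s(z+|z|y)\varphi_\eps(y)\,dy+\eps|z| .
\]
The integral is an average of the convex functions $z\mapsto s(z+rOz)$, $O\in SO(n+1)$. So $s_\eps$ is the support function of a regular body $D_\eps$, with $\wh A\subset\inte D_\eps$ and $D_\eps\to\wh A$. For a unit vector $z$ pointing into $\Pi$,
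\[
s_\eps(z^*)-s_\eps(z)=\int\big(s(y^*)-s(y)\big)\big(\varphi_\eps(z-y)-\varphi_\eps(z-y^*)\big)\,dy\ge0,
\]
where the integral is over vectors $y$ pointing into $\Pi$. Along the flow of $D_\eps$, the support function and its reflection solve the same parabolic equation \cite[\S3]{WYZ} and agree on the equator. By the maximum principle on a hemisphere, \eqref{supp} is preserved. Hence $G_h\wh A=\bigcap_\eps G_hD_\eps$ reflects from $\Pi$.

(ii) Let $x\in A$ and $d(o,y)<d(o,x)-2d_0$. Every point of $\Omega_0$ is strictly closer to $y$ than to $x$, so reflection in the bisector gives $y\in A$. Comparing volumes, we get $d(o,x)-2d_0\le\rho_\infty$.
\end{proof}

\subsection{The discrete flow}
For small $h>0$, define
\[
E_0=\Omega_0,\qquad E_{k+1}=N_{r_k}(E_k\cap G_h\wh E_k),\qquad\Phi_k=\sum_{i<k}r_i,
\]
where $r_k\ge0$ is chosen so that $|E_{k+1}|=V$. In this section, constants depend on $n,\alpha,V,d_0$.

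We check by induction that this is well defined. By Lemma \ref{refl}, $E_k$ reflects from each half-space disjoint from some $E_j$ with $j\le k$. So $E_k\subset B_R(o)$. By Lemma \ref{geo}(ii), $\wh E_k$ contains a ball of fixed radius. Comparison with spheres shows that $G_h$ removes only points within distance $Ch^{1/(n\alpha+1)}$ of $\partial\wh E_k$. By Lemma \ref{geo}(ii) and (iii), $r_k$ exists and $r_k\le Ch^\gamma$.

\begin{lem}\label{disc}
Let $j\le k$ and $r=\Phi_k-\Phi_j$. Let $\delta>0$ be small, with $\delta\ge\sup_ir_i$.
\begin{enumerate}
\item[(i)] $E_k\subset N_r(E_j)$. If $x\in E_j$ and $B_r(x)\subset\wh E_k$, then $B_r(x)\subset E_k$.
\item[(ii)] If $B_\delta(x)\subset E_j$ and $(k-j)h\le c_0\delta^{n\alpha+1}$, then $B_{\delta/2+r}(x)\subset E_k$.
\item[(iii)] Let $A_k=\{x:B_\delta(x)\subset E_k\}$. If $\Phi_k\ge\delta$, then $E_k\subset N_\delta(A_k)\cup N_{4\delta}(\partial\wh E_k)$.
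\item[(iv)] If $(k-j)h\le c_0\delta^{n\alpha+1}$, then $r\le C\delta^{1/(n+1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first claim is clear. For $j\le i<k$ we have $\wh E_k\subset N_{\Phi_k-\Phi_i}(G_h\wh E_i)$. So $B_{\Phi_i-\Phi_j}(x)\subset G_h\wh E_i$ by Lemma \ref{geo}(i). Induction on $i$ gives $B_{\Phi_i-\Phi_j}(x)\subset E_i$ for $j\le i\le k$.

(ii) Each application of $G_h$ reduces the radius by at most $h\coth^{n\alpha}(\delta/2)$.

(iii) Choose $i$ with $\delta\le\Phi_k-\Phi_i\le2\delta$. By (i), a point of $E_k\setminus N_{4\delta}(\partial\wh E_k)$ lies in a ball of radius $\Phi_k-\Phi_i$ which is centered in $E_i$ and contained in $E_k$.

(iv) By passing to the first index at which $\Phi_i\ge\delta$, we may assume $\Phi_j\ge\delta$. We may also assume $r>\delta$. By (iii), $|N_\delta(A_j)|\ge V-C\delta$. By (ii), $E_k\supset N_{r-\delta/2}(N_\delta(A_j))$. Now apply Lemma \ref{geo}(iii).
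\end{proof}

\begin{prop}\label{exist}
There is an admissible weak solution starting from $\Omega_0$.
\end{prop}

\begin{proof}
Put $E^h(t)=E_{\lfloor t/h\rfloor}$ and $\Phi^h(t)=\Phi_{\lfloor t/h\rfloor}$. By Lemma \ref{disc}(iv), along a sequence $h\to0$ the functions $\Phi^h$ converge locally uniformly to a continuous nondecreasing $\Phi$. The functions $d(x,E^h(t))+\Phi^h(t)$ are $1$-Lipschitz in $x$ and nondecreasing in $t$. By Helly's theorem and a diagonal argument, we may assume that $E^h(t)$ converges in $d_H$ to a compact set $\Omega_t$ for every $t$. The convex hulls converge too. Property (W2) follows from Lemma \ref{disc}(i). Admissibility follows from the reflection property of the sets $E_k$.

\emph{Proof of} (W1). Hausdorff convergence gives $|\Omega_t|\ge V$. If $\Phi(t)=0$, then $\Omega_t\subset\Omega_0$ and we are done. Otherwise fix a small $\delta<\Phi(t)$, and let $k=\lfloor t/h\rfloor$ and $\eps=d_H(E_k,\Omega_t)$. By Lemmas \ref{disc}(iii) and \ref{geo},
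\[
|\Omega_t|\le|N_{\delta+\eps}(A_k)|+C(\delta+\eps)\le\frac{|B_{\delta+\eps}|}{|B_\delta|}V+C(\delta+\eps).
\]
Let $h\to0$, and then $\delta\to0$.

\emph{Proof of} (W3). We use the standard argument for monotone consistent schemes \cite{BS}. Let $D_t$ be a barrier on $[a,b]$ and put $f=d+\Phi$. For $a\le kh\le b$, let $Q_k=\{f(\cdot,kh)\le\Phi_k\}$. These are parallel bodies of $D_{kh}$ at distance $o(1)$, so they are uniformly smooth and uniformly convex. The body $G_hQ_k$ arises from $Q_k$ by an inward displacement $hK^\alpha+O(h^2)$. The body $Q_k'=\{f(\cdot,(k+1)h)\le\Phi_k\}$ arises by the inward displacement $h\,\partial_tf+O(h^2)$, and $N_{r_k}(Q_k')=Q_{k+1}$. Hence, for small $h$, the inclusion $Q_k\subset E_k$ passes from $k$ to $k+1$ for an inner barrier. The same holds for $E_k\subset Q_k$ and an outer barrier.

A single step changes these inclusions by $o(1)$. So it suffices to establish them at some starting time, with a margin independent of $h$. For an outer barrier this follows from $E^h(a)\to\Omega_a$.

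For an inner barrier, let $a'$ be the last time in $[a,b]$ with $\Phi(a')=\Phi(a)$. Then $\Omega_{a'}$ is a closed subset of $\Omega_a$ of full measure, so it contains $\inte\Omega_a$. Also $D_{a'}\subset D_a$. We may therefore assume that $a'=a<b$. Choose $\eta>0$ with $N_{4\eta}(D_a)\subset\Omega_a$. As $t\downarrow a$ we have $|\Omega_a\setminus\Omega_t|\to0$. So we can fix $t\in(a,b)$ such that
\[
N_{3\eta}(D_a)\subset\wh\Omega_t,\qquad0<\Phi(t)-\Phi(a)<\eta,\qquad D_t\subset\inte N_\eta(D_a).
\]
Each point of $N_\eta(D_a)$ is within $o(1)$ of $E^h(a)$. By Lemma \ref{disc}(i), $N_\eta(D_a)\subset E^h(t)$ for small $h$. We start the induction at this time $t$.
\end{proof}

\section{Convexity in finite time}\label{s-conv}
We keep the notation $V,d_0,o,R$ of \S\ref{s-exist}.

\begin{prop}\label{convex}
For every admissible weak solution there is a time $b\le T(n,V,d_0)$ at which $\Omega_b$ is a convex body.
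\end{prop}

\begin{proof}
By Lemma \ref{refl}(ii), $\Omega_t\subset B_R(o)$. By Lemma \ref{balls}(i), $\Phi(t)\ge t-d_0$. All constants below depend only on $n,V,d_0$. Put $P_t=\bigcap_{s\le t}\wh\Omega_s$.

\emph{Step 1: a ball in $\Omega_t$ centered in $P_t$.} Fix $\delta\in(0,R)$ so small that $|N_{2\delta}(\partial Q)|<V$ for all convex bodies $Q\subset B_R(o)$. Suppose $\Phi(t)\ge\delta$. Some point of $\Omega_t$ has distance greater than $2\delta$ from $\partial\wh\Omega_t$. Property (W2) with $r=\delta$ then shows that the compact set $Z=\{x:B_\delta(x)\subset\Omega_t\}$ is nonempty.

Any point outside $P_t$ lies in the interior of a half-space $\Pi$ which is disjoint from some $\wh\Omega_s$, $s\le t$. By Lemma \ref{refl}(i), $Z$ reflects from such a half-space. Let $q$ be the center of the smallest ball containing $Z$, which is unique. If $q\in\inte\Pi$, then $q^*$ is another such center. So $q\in P_t$. Let $z\in Z$ be nearest to $q$. If $z\in\inte\Pi$, then $z^*\in Z$ is nearer. So $z\in Z\cap P_t$.

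\emph{Step 2: a fixed ball in the convex hulls.} Let $\ell\ge2R$, to be chosen below. Pick times $t_i$ with $\Phi(t_i)=i\ell$ for $i\ge1$. For each $i$ with $P_{t_i}\not\subset N_{\delta/2}(P_{t_{i+1}})$, choose a point in the difference. These points lie in $B_R(o)$ and are $\delta/2$-separated. So their number is at most a constant $I$, independent of $\ell$. Hence there are consecutive times $a=t_i$, $b=t_{i+1}$, with $i\le I+1$ and $P_a\subset N_{\delta/2}(P_b)$. By Step 1, for each $t\in[a,b]$ there is
\[
q_t\in P_b\quad\text{with}\quad B_{\delta/2}(q_t)\subset\Omega_t .
\]
Let $p$ be the centroid of $P_b$ within its affine hull, in the Klein model centered at $o$. By Minkowski's inclusion $-(P_b-p)\subset(n+1)(P_b-p)$, we can write $p=\frac1{n+2}q_t+\frac{n+1}{n+2}q'$ with $q'\in P_b\subset\wh\Omega_t$. Thus there is $c>0$, independent of $\ell$, with
\[
B_{2c}(p)\subset\wh\Omega_t\subset B_{2R}(p)\qquad(a\le t\le b).
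\]
Now put $\beta=\sinh c/\sinh2R$ and $\ell=2R+2R/\beta$. Then $b\le d_0+(I+2)\ell=:T$. Choose $a'\in[a,b]$ with $\Phi(a')=\Phi(a)+2R$.

\emph{Step 3: $p\in\Omega_{a'}$.} For $a\le t\le b$, the set $\wh\Omega_t$ contains the convex hull of $\{q_a\}\cup B_{2c}(p)$. Choose $y\in B_{\delta/2}(q_a)\subset\Omega_a$ in the interior of this hull. A fixed neighborhood of the segment $[y,p]$ lies in all these $\wh\Omega_t$, and the segment has length at most $2R$. Applying (W2) on short time intervals, we move along it and obtain $p\in\Omega_{a'}$.

\emph{Step 4: filling the hull.} Center the Klein model at $p$. Let $L_t=\theta\wh\Omega_t$, with $\theta<1$ so close to $1$ that $B_c(p)\subset L_t$. There is $\eta>0$ with $d(L_t,\partial\wh\Omega_t)>2\eta$ for $a\le t\le b$. Let $a'\le s\le t\le b$ and $r=\Phi(t)-\Phi(s)\le\eta$. Since the homothety does not increase distances, $L_t\subset N_r(L_s)$.

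We go backwards in time by projections, as in Moreau's sweeping process \cite{Mor}. Given $z\in L_t$, let $y$ be the nearest point of $L_s$, so that $d(y,z)\le r$. If $y\ne z$, the direction $\nu$ from $y$ to $z$ is an outer normal of $L_s$. Therefore $\langle D\rho_p,\nu\rangle\ge\beta$ at $y$. By the convexity of $\rho_p$,
\[
\rho_p(y)\le\rho_p(z)-\beta\,d(y,z).
\]
Now move from $y$ towards $p$ by the distance $r-d(y,z)$, stopping if $p$ is reached. This gives $z'\in L_s$ with
\[
d(z,z')\le r,\qquad\rho_p(z')\le\max\{0,\rho_p(z)-\beta r\}.
\]
Since $B_r(z')\subset B_{2\eta}(z)\subset\inte\wh\Omega_t$, property (W2) shows that $z'\in\Omega_s$ implies $z\in\Omega_t$.

Start from any $z\in L_b$ and repeat this along a fine partition of $[a',b]$. As $\beta(\Phi(b)-\Phi(a'))=2R$, we arrive at $p$ at time $a'$. By Step 3, $L_b\subset\Omega_b$. Letting $\theta\to1$ gives $\Omega_b=\wh\Omega_b$.
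\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{s-final}

\subsection{Proof of Theorem \ref{T1}}
Choose $\cK$ so that it contains all convex bodies near $\Omega_0$. Let $\tau$ be as in Proposition \ref{stab}.

\emph{Existence.} Take regular bodies $\Omega^j_0\to\Omega_0$, and the smooth solutions $\Omega^j_t$ given by Theorem A. They satisfy \eqref{Phi}. By \eqref{stab1}, they converge in $d_H$, uniformly on $[0,\tau]$, to a continuous family $\Omega_t$. By Propositions \ref{lower} and \ref{upper},
\[
ct^{n+1}\le\kappa_i\le Ct^{-C}\qquad(0<t\le\tau),
\]
uniformly in $j$. The regularity argument of \cite[\S5]{WYZ} then bounds all derivatives on compact subintervals of $(0,\tau]$. So $\Omega_t$ is a smooth solution there. By Theorem A, it extends to $(0,\infty)$ and becomes round.

Any smooth solution on $(0,\infty)$ which tends to $\Omega_0$ as $t\to0$ is a weak solution. Indeed, Lemma \ref{balls}(iii), applied from small positive times, shows that $\phi$ is integrable near $0$. Then (W1)--(W3) extend to the initial time by continuity.

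\emph{Uniqueness and stability.} Let $(\Omega_t,\Phi)$ be any weak solution starting from $\Omega_0$. Let $\Psi_j$ be the Bernstein polynomials of $\Phi$ on $[0,\tau]$. They are nondecreasing and converge uniformly to $\Phi$. They satisfy \eqref{Phi} by Jensen's inequality, because $t^{n+1}$ is convex and $t^\gamma$ is concave.

Given a small $\delta>0$, choose regular bodies $D^\pm\in\cK$ with
\[
D^-\subset\inte\Omega_0,\qquad\Omega_0\subset\inte D^+,\qquad d_H(D^-,D^+)\le\delta .
\]
Let $D^{\pm,j}_t$ be their evolutions under \eqref{flow} with $\phi=\Psi_j'$, and let $d^\pm_j$ be the signed distances. By Proposition \ref{upper}, these bodies satisfy two-sided curvature bounds independent of $j$. So there are $s_0,\Lambda>0$, independent of $j$, such that their parallel bodies at signed distance $|s|\le s_0$ are regular, and $K^\alpha$ changes by at most $\Lambda|s|$ along each normal. Put $\eps_j=\max|\Psi_j-\Phi|+1/j$ and
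\[
d^\pm=d^\pm_j+\Psi_j-\Phi\mp\eps_je^{3\Lambda t}.
\]
The sets $\{d^\pm\le0\}$ are parallel bodies with $|s|\le2\eps_je^{3\Lambda t}$. Moreover
\[
\partial_t(d^\pm+\Phi)=K^\alpha\mp3\Lambda\eps_je^{3\Lambda t},
\]
where $K$ is evaluated at the nearest point of $\partial D^{\pm,j}_t$. For large $j$, the sign $-$ therefore gives an inner barrier and the sign $+$ an outer barrier. By (W3), $\Omega_t$ lies between them. The first inequality in \eqref{stab1} gives $d_H(D^{-,j}_t,D^{+,j}_t)\le C\delta$. Hence, uniformly on $[0,\tau]$ as $j\to\infty$,
\[
d_H(\Omega_t,D^{+,j}_t)+\big||D^{+,j}_t|-|\Omega_0|\big|\le C\delta+o(1).
\]

Let $(\widetilde\Omega_t,\widetilde\Phi)$ be a second weak solution, starting from a convex body $\widetilde\Omega_0$ near $\Omega_0$, and approximate it in the same way. Apply Proposition \ref{stab} to the two approximations. Letting $j\to\infty$ and then $\delta\to0$, we obtain
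\[
\max_{[0,\tau]}|\Phi-\widetilde\Phi|+\sup_{[0,\tau]}d_H(\Omega_t,\widetilde\Omega_t)\le C\,d_H(\Omega_0,\widetilde\Omega_0).
\]
On a bounded time interval, the inner and outer radii of the smooth solution stay between positive constants. So this estimate can be iterated with fixed $\tau$ and $C$. This proves uniqueness and the Lipschitz dependence. \qed

\subsection{Proof of Theorem \ref{T2}}
For bounded $\Omega_0$, Theorem \ref{T1} applies. Otherwise take the solutions $\Omega^j_t$ of \S\ref{s-cusp}. At each small time $t>0$ they contain a fixed ball, and by Proposition \ref{cusp} they are bounded independently of $j$. By the Blaschke selection theorem, a subsequence converges to a convex body at each time of a sequence decreasing to $0$. By Theorem \ref{T1}, it converges for all $t>0$ to a smooth solution $\Omega_t$, which becomes round. Its volume is $\lim_j|\Omega^j_0|=|\Omega_0|$. By Lemma \ref{balls}(ii), each compact subset of $\inte\Omega_0$ lies in $\Omega_t$ for small $t$. Therefore $|\Omega_t\triangle\Omega_0|=2|\Omega_0\setminus\Omega_t|\to0$. \qed

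\subsection{Proof of Theorem \ref{T3}}
An admissible weak solution exists by Proposition \ref{exist}. By Proposition \ref{convex}, any such solution is a convex body at some time $b\le T$. The pair $(\Omega_{b+t},\Phi(b+t)-\Phi(b))$ is a weak solution starting from this body. By Theorem \ref{T1}, it is a smooth solution for $t>0$ and becomes round. \qed

\end{document}
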